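# A short proof of the subsampling theorem for persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasy, Lecci, Rinaldo, Wasserman, Balakrishnan and Singh built a confidence set for a persistence diagram from Hausdorff distances between a sample and its subsamples. We prove their coverage theorem with one union bound and one application of Markov's inequality. The proof uses no subsampling theory, no packing or covering numbers and no manifold geometry. It gives a finite sample bound, which shows that the noncoverage probability decays faster than any power of $n$ at every nominal level. A separate argument extends this conclusion to all subsample sizes $b=o(n)$.

*Key words and phrases.* Persistent homology, subsampling, Hausdorff distance.

## 1. Introduction

A persistence diagram records the scales at which the components, loops and voids of a set appear and disappear. When the set $\mathbb M$ is known only through a random sample $\mathcal S_n$, one wants to know how far the sample diagram $\widehat{\mathcal P}$ can be from the diagram $\mathcal P$ of $\mathbb M$.

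Fasy et al. (2014) answer this question by subsampling. They compute the Hausdorff distance from $\mathcal S_n$ to each of its subsamples of size $b$, and take $c_b$ to be twice the upper $\alpha$-quantile of these distances. Their main result, Theorem 3 of that paper, assumes the model recalled in Section 3, together with $b\to\infty$ and $b=o(n/\log n)$. It states that for large $n$,

$$
\mathbb P\bigl(W_\infty(\widehat{\mathcal P},\mathcal P)>c_b\bigr)\le \mathbb P\bigl(\mathbf H(\mathcal S_n,\mathbb M)>c_b\bigr)\le \alpha+O\bigl((b/n)^{1/4}\bigr). \tag{1}
$$

Here $W_\infty$ is the bottleneck distance and $\mathbf H$ is the Hausdorff distance.

### Goals

Our goal is an elementary proof of (1). If the confidence set fails, then $b$ balls, each comparable in size to the largest hole in the sample, cover $\mathbb M$. That hole therefore has mass at least a constant times $1/b$. But the expected total mass of such holes is exponentially small in $n/b$, and Markov's inequality finishes the proof.

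### Related work

The closest work is the original proof. It begins by showing that, with high probability, every subsample is at distance at least $\mathbf H(\mathcal S_n,\mathbb M)$ from $\mathcal S_n$. We take from it the idea of controlling all subsamples at once. There, this step rests on a covering bound (Lemma 4) and on a packing estimate that uses volumes on manifolds of positive reach (Lemma 17). The proof then compares three distribution functions by means of an inequality of Romano and Shaikh (2012). We show that this comparison can be dropped, and we replace both lemmas by a direct computation of masses.

Park et al. (2025) adapt the original argument to curves with boundary. Pegoraro, Conforti and Carrière (2026) apply the theorem to Reeb graphs and study rescaled radii. We do not know of an earlier proof of (1) by a different route.

The individual devices below are classical. The mass lower bound for the radius at which $b$ balls can cover a set appears, for example, in the introduction of Reznikov and Saff (2016). Computing an expected uncovered mass by Fubini's theorem goes back to Robbins (1944). The idea that a small uncovered set has no room for a ball, so that enlarged balls cover everything, underlies the covering argument of Rogers (1957). Tail bounds for $\mathbf H(\mathcal S_n,\mathbb M)$ are usually proved with nets instead; see Niyogi, Smale and Weinberger (2008) and Chazal et al. (2015).

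For the extension to $b=o(n)$, we apply bounded differences to the uncovered mass, as Hoehner and Kur (2018) do for spherical caps. A version of that extension with no rate can also be derived from the two-sided estimates of Reznikov and Saff (2016).

### Outline

Section 2 recalls the one topological fact we need, and Section 3 gives the model. The results are stated in Section 4 and proved in Section 5. Section 6 concludes.

### Notation

The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $d_S(x)=\inf_{y\in S}\|x-y\|$. We use $P$ for the law of one observation and $\mathbb P$ for probabilities concerning the sample.

## 2. Background on persistent homology

For a continuous function $f$ on a finite polyhedron $\mathbb X$, let $\mathcal P(f)$ be the persistence diagram of its sublevel sets. The following standard result is the only property of diagrams that we use, and Fasy et al. quote it for the same purpose. See Cohen-Steiner, Edelsbrunner and Harer (2007) and, for this generality, Chazal et al. (2016).

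**Theorem 1 (Stability).** *If $f,g:\mathbb X\to\mathbb R$ are continuous, then $W_\infty(\mathcal P(f),\mathcal P(g))\le\|f-g\|_\infty$.*

Let $\mathbb M\subset\mathbb R^D$ be compact, and let $\mathbb X$ be a cube containing it. For a nonempty finite set $S\subset\mathbb M$ we have $\mathbf H(S,\mathbb M)=\max_{x\in\mathbb M}d_S(x)$. The triangle inequality gives $d_{\mathbb M}\le d_S\le d_{\mathbb M}+\mathbf H(S,\mathbb M)$. Hence

$$
W_\infty\bigl(\mathcal P(d_S),\mathcal P(d_{\mathbb M})\bigr)\le \mathbf H(S,\mathbb M). \tag{2}
$$

## 3. Statistical model

Let $X_1,\dots,X_n$ be independent draws from a distribution $P$ with compact support $\mathbb M\subset\mathbb R^D$. Write

$$
\mathcal S_n=\{X_1,\dots,X_n\},\qquad H_n=\mathbf H(\mathcal S_n,\mathbb M),\qquad \widehat{\mathcal P}=\mathcal P(d_{\mathcal S_n}),\qquad \mathcal P=\mathcal P(d_{\mathbb M}).
$$

Fasy et al. work with the quantities

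$$
\rho(x,t)=\frac{P(B(x,t/2))}{t^d},\qquad \rho(t)=\inf_{x\in\mathbb M}\rho(x,t),\qquad \rho=\lim_{t\to0}\rho(t).
$$

They prove (1) under the condition $\rho>0$ and two assumptions.

**Assumption A1.** The set $\mathbb M$ is a compact $d$-manifold without boundary and has positive reach.

**Assumption A2.** There are $t_0>0$ and $C_1<\infty$ such that, for every $x\in\mathbb M$, the function $t\mapsto\rho(x,t)$ is continuous and satisfies $|\partial\rho(x,t)/\partial t|\le C_1$ for $0<t<t_0$.

Their Assumption A2 contains further conditions, which we omit because we do not need them. We do not need A1 either. We use only the familiar condition of Ahlfors regularity, in the following form.

**Assumption R.** There are constants $d>0$ and $0<a\le A$ such that, for every $x\in\mathbb M$,

$$
P(B(x,r))\le Ar^d\quad\text{for all } r>0,\qquad P(B(x,r))\ge ar^d\quad\text{for } 0<r\le A^{-1/d}.
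$$

We set $\kappa=a/(3^dA)$.

**Lemma 2.** *Assumption A2 and $\rho>0$ imply Assumption R.*

**Remark.** Assumption R allows boundaries, corners, discontinuous densities and noninteger $d$.

## 4. Confidence sets

### 4.1. Subsampling

Fix $\alpha\in(0,1)$ and $1\le b\le n$. Let $\mathcal S^1,\dots,\mathcal S^N$ be the $N=\binom nb$ subsamples of size $b$, and define

$$
T_j=\mathbf H(\mathcal S^j,\mathcal S_n),\qquad L_b(t)=\frac1N\sum_{j=1}^N I(T_j>t),\qquad c_b=2L_b^{-1}(\alpha),
$$

where $L_b^{-1}(\alpha)=\inf\{t:L_b(t)\le\alpha\}$. The confidence set consists of the diagrams within bottleneck distance $c_b$ of $\widehat{\mathcal P}$.

**Theorem 3.** *Under Assumption R, for all $1\le b\le n$,*

$$
\mathbb P\bigl(W_\infty(\widehat{\mathcal P},\mathcal P)>c_b\bigr)\le\mathbb P(H_n>c_b)\le \mathbb P\Bigl(H_n>2\min_jT_j\Bigr)\le\frac b\kappa\,e^{-\kappa n/b}. \tag{3}
$$

*If $b=o(n/\log n)$, the right side is $O(n^{-K})$ for every $K>0$. In particular, (1) holds under Assumptions A1 and A2 with $\rho>0$.*

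**Remark.** The last probability in (3) does not involve $\alpha$. The bound therefore holds for any quantile of any nonempty collection of subsamples of size $b$, however it is chosen. This includes the Monte Carlo version of $c_b$ used in practice.

### 4.2. Larger subsamples

The next result is not needed for (1). It removes the logarithm from the condition on $b$.

**Theorem 4.** *Under Assumption R, for all $2\le b\le n$,*

$$
\mathbb P(H_n>c_b)\le\frac{8}{\kappa\log b}\,b^{\,1-\kappa n/(8b)}+\frac1{1-\alpha}\exp\Bigl(-\frac{128\sqrt b}{(\log b)^2}\Bigr). \tag{4}
$$

*Consequently, the coverage tends to one if $b\to\infty$ and $b\le\kappa n/8$. If $b=o(n)$, then $\mathbb P(H_n>c_b)=O(n^{-K})$ for every $K>0$.*

## 5. Proofs

**Proof of Lemma 2.** For $t\ge t_0$ we have $\rho(x,t)\le t_0^{-d}$. The mean value theorem then gives $\rho(x,t)\le t_0^{-d}+C_1t_0$ for all $t>0$. Since $\rho>0$, there is $r_0>0$ with $\rho(x,2r)\ge\rho/2$ for all $x\in\mathbb M$ and $0<r\le r_0$. As $P(B(x,r))=(2r)^d\rho(x,2r)$, we may take $a=2^{d-1}\rho$ and $A=\max\{2^d(t_0^{-d}+C_1t_0),\,r_0^{-d}\}$. ∎

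**Proof of Theorem 3.** The first inequality in (3) follows from (2). The second holds because $L_b(t)=1$ for $t<\min_jT_j$, so that $c_b\ge2\min_jT_j$. We prove the third in two steps.

*Large holes are unlikely.* Let $0<r\le A^{-1/d}$, and let $V=P\{x:d_{\mathcal S_n}(x)>r\}$ be the mass left uncovered at radius $r$. By Fubini's theorem,

$$
\mathbb E V=\int_{\mathbb M}\bigl(1-P(B(x,r))\bigr)^n\,dP(x)\le e^{-nar^d}.
$$

If $H_n>2r$, some $y\in\mathbb M$ has $d_{\mathcal S_n}(y)>2r$. All of $B(y,r)$ is then uncovered, so $V\ge ar^d$. By Markov's inequality,

$$
\mathbb P(H_n>2r)\le\frac{e^{-nar^d}}{ar^d}. \tag{5}
$$

*Failure forces a large hole.* Suppose that $H_n>2T_j$ for some $j$. By the triangle inequality, the $b$ balls of radius $T_j+H_n$ centered at the points of $\mathcal S^j$ cover $\mathbb M$. Adding their masses gives

$$
1\le bA(T_j+H_n)^d<bA(3H_n/2)^d .
$$

Thus $H_n>2r$ for $r=\tfrac13(Ab)^{-1/d}$. This radius satisfies $r\le A^{-1/d}$ and $ar^d=\kappa/b$, so (5) gives (3).

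If $b=o(n/\log n)$, then $\kappa n/b\ge(K+1)\log n$ for large $n$, and the right side of (3) is at most $n^{-K}/\kappa$. Taking $K=1/4$ and using Lemma 2, we obtain (1). ∎

**Remarks.** The factor 2 in $c_b$ is not special. For any $\lambda>0$, the same two steps bound $\mathbb P(H_n>\lambda\min_jT_j)$ by the right side of (3), with $\kappa$ replaced by $(a/A)\bigl(\lambda/(2+2\lambda)\bigr)^d$. Hence $c_b/H_n\to\infty$ in probability when $b=o(n/\log n)$.

The first step also recovers Lemma 4 of Fasy et al. Take $r=t/2$ and use the lower bound $\rho(t)t^d$ in place of $ar^d$. This gives $\mathbb P(H_n>t)\le e^{-n\rho(t)t^d}/(\rho(t)t^d)$, which implies their bound because $\rho(t)t^d\ge\rho(t/2)(t/2)^d$.

For Theorem 4 we use the inequality of McDiarmid (1989). It states that if $U$ is a function of $b$ independent variables, and changing any one variable changes $U$ by at most $q$, then $\mathbb P(U\le\mathbb EU-u)\le\exp\{-2u^2/(bq^2)\}$ for all $u>0$.

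**Proof of Theorem 4.** Put $q=(\log b)/(8b)<1/2$, and define $r$ by $A(3r)^d=q$. Then $r\le A^{-1/d}$ and $ar^d=\kappa q$. By (5), $\mathbb P(H_n>2r)$ is at most the first term in (4).

Now suppose that $c_b<H_n\le2r$. Then $L_b(r)\le\alpha$. So a fraction at least $1-\alpha$ of the subsamples have $T_j\le r$, and each of these has $\mathbf H(\mathcal S^j,\mathbb M)\le3r$. Every $\mathcal S^j$ has the law of $\mathcal S_b=\{X_1,\dots,X_b\}$. Markov's inequality, applied to this fraction, yields

$$
\mathbb P(c_b<H_n\le2r)\le\frac{\mathbb P(\mathbf H(\mathcal S_b,\mathbb M)\le3r)}{1-\alpha}\le\frac{\mathbb P(U=0)}{1-\alpha},
$$

where $U=P\{x:d_{\mathcal S_b}(x)>3r\}$.

A ball of radius $3r$ centered in $\mathbb M$ has mass at most $q$. Therefore moving one $X_i$ within $\mathbb M$ changes $U$ by at most $q$. Also, by Fubini's theorem,

$$
\mathbb EU\ge(1-q)^b\ge e^{-2qb}=b^{-1/4}.
$$

McDiarmid's inequality with $u=b^{-1/4}$ gives $\mathbb P(U=0)\le\exp\{-128\sqrt b/(\log b)^2\}$. This proves (4). Both terms of (4) tend to zero if $b\to\infty$ and $b\le\kappa n/8$.

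Finally, let $b=o(n)$. For those $n$ with $b\le\sqrt n$, the bound (3) is at most $\kappa^{-1}\sqrt n\,e^{-\kappa\sqrt n}$. For those with $b>\sqrt n$, we use (4). Its first term is $O(n^{-K})$, because $b>\sqrt n$ and the exponent of $b$ tends to $-\infty$. Its second term is at most $(1-\alpha)^{-1}\exp\{-128\,n^{1/4}/(\log n)^2\}$. ∎

## 6. Conclusion

The subsampling confidence set is valid because $b$ points cannot cover the support at the scale at which $n$ random points do. Proving this requires only upper and lower bounds on the masses of balls. The proof also shows that the nominal level plays no role in the limit. We leave two questions open.

1. Can $c_b$ be rescaled to have asymptotic coverage exactly $1-\alpha$? Under Assumption R alone, we do not know.
2. Theorem 4 allows $b$ to be a small fixed fraction of $n$. What is the largest fraction for which the coverage still tends to one?
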